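# A sum rule and sharp bounds for the angular asymmetries in $B\to\Lambda\bar pM$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belle has reported forward-backward asymmetries ${\cal A}_{FB}$ of $(-41\pm11\pm3)\%$ in $\bar B^0\to\Lambda\bar p\pi^+$ and $(55\pm17)\%$ in $\bar B^0\to\Lambda\bar pD^{*+}$. Earlier calculations of these asymmetries rely on models of the timelike baryonic form factors. We keep the factorized amplitude but let these form factors be arbitrary complex functions. We derive an exact sum rule connecting the $\pi$, $\rho$, $D$ and $D^*$ modes, and find the exact allowed region for the $\pi$ and transverse $D^*$ asymmetries. The measured rates then give $|{\cal A}_{FB}(\pi)|\le43\%$, with $40\%$ attainable, and $|{\cal A}_{FB}(D^*)|\le27.2\%$. Flavor $SU(3)$ lowers the first limit to $14\%$. The QCD Ward identities make the $\rho$ asymmetry approximately opposite to the $\pi$ asymmetry. For Belle's central values it lies between $+33\%$ and $+54\%$ near threshold, compared with the existing prediction of $4.1\%$.

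## I. INTRODUCTION

Three-body baryonic $B$ decays are concentrated near the dibaryon threshold [1], which factorization attributes to rapidly falling timelike form factors. The rates test the size of these form factors, while the angular distributions test the interference between partial waves. Let $\theta$ be the angle between $\bar p$ and the meson $M$ in the $\Lambda\bar p$ rest frame, and let ${\cal A}_{FB}(M)$ be the asymmetry between $\cos\theta>0$ and $\cos\theta<0$ in $\bar B^0\to\Lambda\bar pM^+$. Belle finds [2,3]

$$
\begin{aligned}
{\cal B}(\pi)&=(2.34\pm0.32)\times10^{-6},&{\cal A}_{FB}(\pi)&=(-41\pm11\pm3)\%,\\
{\cal B}(D)&=(25.1\pm4.4)\times10^{-6},&{\cal A}_{FB}(D)&=(-8\pm10)\%,\\
{\cal B}(D^*)&=(33.6\pm7.7)\times10^{-6},&{\cal A}_{FB}(D^*)&=(55\pm17)\%.
\end{aligned}\tag{1}
$$

The first line refers to $m_{\Lambda\bar p}<2.8$ GeV, which we call the window. Over the full range, ${\cal B}(\pi)=3.23\times10^{-6}$. We take the other two lines to cover the full range.

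The charmless modes were studied in factorization in Refs. [4–6]. Cheng and Yang [4] and Chua and Hou [5] used equations of motion and electromagnetic data to constrain models of the form factors. Hsiao and Geng [7] obtained ${\cal A}_{FB}(D^*)=15.0\%$. Huang, Hsiao, Wang and Sun [8] fitted eight real constants and found

$$
{\cal A}_{FB}(\pi)=(-14.6^{+0.9}_{-1.5}\pm6.9)\%,\qquad{\cal A}_{FB}(\rho)=(4.1^{+2.8}_{-0.7}\pm2.0)\%.\tag{2}
$$

Their fit remains in use, most recently in a helicity analysis of $\Lambda_b$ decays [9]. A fit cannot tell whether the gap between Eqs. (1) and (2) comes from the chosen form factors or from factorization itself.

We answer this question by eliminating the baryonic form factors. The helicity method we use is standard [10], and so is the idea of testing factorization by comparing processes that share a hadronic current [11]. To our knowledge, the sum rule in Eq. (13), the region in Eq. (16) and the relation in Eq. (17) are new.

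## II. FORMALISM

We start from the amplitude of Refs. [5,7,8],

$$
{\cal M}=\frac{G_F}{\sqrt2}\Big[\alpha_1L^\mu H_\mu+\alpha_6\langle\Lambda\bar p|\bar s(1+\gamma_5)u|0\rangle\langle M|\bar Q(1-\gamma_5)b|\bar B^0\rangle\Big],\tag{3}
$$

with $L^\mu=\langle\Lambda\bar p|\bar s\gamma^\mu(1-\gamma_5)u|0\rangle$ and $H^\mu=\langle M|\bar Q\gamma^\mu(1-\gamma_5)b|\bar B^0\rangle$. For $\pi$ and $\rho$, $Q=u$, $\alpha_1=V_{ub}V_{us}^*a_1-V_{tb}V_{ts}^*a_4$ and $\alpha_6=2V_{tb}V_{ts}^*a_6$. For $D^{(*)}$, $Q=c$, $\alpha_6=0$, and $\alpha_1$ becomes $\alpha_c=V_{cb}V_{us}^*a_1$. All our results assume Eq. (3), with the $\rho$ treated as narrow.

Let $q=p_\Lambda+p_{\bar p}$, $t=q^2$ and $\lambda=[(m_B+m_M)^2-t][(m_B-m_M)^2-t]$. We work in the pair rest frame with the $z$ axis along $M$. For a meson of zero helicity, $\sqrt t\,H^\mu=(h_t,0,0,h_0)$ up to a phase. For helicity $\pm1$, $H^\mu$ is transverse with modulus $h_\pm/\sqrt t$.

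In terms of the usual mesonic form factors [12], a pseudoscalar has $h_t=(m_B^2-m_M^2)f_0$, $h_0=\lambda^{1/2}f_+$ and $h_\pm=0$. A vector has, with $\Sigma=m_B+m_M$,

$$
h_t=\lambda^{1/2}A_0,\quad
h_0=\frac{(m_B^2-m_M^2-t)\Sigma A_1-\lambda A_2/\Sigma}{2m_M},\quad
h_\pm=\sqrt t\Big(\Sigma A_1\mp\frac{\lambda^{1/2}V}{\Sigma}\Big).\tag{4}
$$

We write $h^2=h_0^2+h_+^2+h_-^2$. Neglecting $m_u/m_b$, the equation of motion gives $\langle M|\bar u(1-\gamma_5)b|\bar B^0\rangle=\eta h_t/m_b$. Here $\eta=+1$ for the pion and $\eta=-1$ for the longitudinal $\rho$, a sign difference familiar from two-body decays [13].

With $M_\pm=m_\Lambda\pm m_p$, the most general baryonic matrix elements are

$$
\begin{aligned}
\langle\Lambda\bar p|\bar s\gamma^\mu u|0\rangle&=\bar u\big[F_1\gamma^\mu+(F_2\,i\sigma^{\mu\nu}q_\nu+F_3q^\mu)/M_+\big]v,\\
\langle\Lambda\bar p|\bar s\gamma^\mu\gamma_5u|0\rangle&=\bar u\big[g_A\gamma^\mu+(g_2\,i\sigma^{\mu\nu}q_\nu+h_Aq^\mu)/M_+\big]\gamma_5v,\\
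\langle\Lambda\bar p|\bar s(1+\gamma_5)u|0\rangle&=f_S\,\bar uv+g_P\,\bar u\gamma_5v.
\end{aligned}\tag{5}
$$

Reference [8] omits $F_3$ and $g_2$. The Ward identities of QCD require

$$
M_-F_1+\frac{tF_3}{M_+}=(m_s-m_u)f_S,\qquad M_+g_A+\frac{th_A}{M_+}=(m_s+m_u)g_P.\tag{6}
$$

They follow from operator identities and involve no assumption of pole dominance.

Let $\mathbf n$ be the direction of $\bar p$. By rotational symmetry about $\mathbf n$, the quantities $L^0$, $\mathbf L\cdot\mathbf n$ and the densities create only the two pair states with zero spin projection on $\mathbf n$. The spin traces show that $\bar uv/N_V$ and $\bar u\gamma_5v/N_A$ form an orthonormal basis of these states, where $N_V^2=2(t-M_+^2)$ and $N_A^2=2(t-M_-^2)$. In this basis, labelled by $j=V,A$, let $s_j$, $\ell_j$ and $e_j$ be the components of $(\sqrt t/m_b)\langle\Lambda\bar p|\bar s(1+\gamma_5)u|0\rangle$, $L^0$ and $\mathbf L\cdot\mathbf n$. Then $s_V=\sqrt tN_Vf_S/m_b$ and $s_A=\sqrt tN_Ag_P/m_b$, and Eq. (6) becomes

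$$
\ell_j=\mu_js_j,\qquad\mu_V=\frac{m_b(m_s-m_u)}{t},\qquad\mu_A=-\frac{m_b(m_s+m_u)}{t}.\tag{7}
$$

To find $e_j$, we contract Eq. (5) with $k=p_\Lambda-p_{\bar p}-M_+M_-q/t$, which equals $(0,-\mathbf nN_VN_A/2\sqrt t)$. The Gordon identity reads $\bar u\,i\sigma^{\mu\nu}q_\nu v=\bar u[M_+\gamma^\mu-(p_\Lambda-p_{\bar p})^\mu]v$, and it also holds with $v\to\gamma_5v$ and $M_+\to M_-$. We obtain

$$
\begin{aligned}
e_V&=\frac{N_AM_+}{\sqrt t}G_E,\qquad G_E=F_1+\frac{tF_2}{M_+^2},\qquad e_A=-\frac{N_V}{\sqrt t}\Big(M_-g_A+\frac{tg_2}{M_+}\Big),\\
L_\pm&=N_A(F_1+F_2)\pm N_V\Big(g_A+\frac{M_-g_2}{M_+}\Big).
\end{aligned}\tag{8}
$$

Up to phases, $L_\pm$ are the amplitudes for the two states with spin projection of modulus one. The map $(F_1,F_2,g_A,g_2)\to(e_V,e_A,L_+,L_-)$ is invertible for $t>M_+^2$, and Eq. (6) can always be solved for $F_3$ and $h_A$. Hence $s_j$, $e_j$ and $L_\pm$ can take any complex values.

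We define

$$
E=\sum_j|e_j|^2,\qquad T=|L_+|^2+|L_-|^2,\qquad Y=\pm\big(|L_+|^2-|L_-|^2\big),\qquad w_j=\alpha_1\ell_j+\eta\alpha_6s_j.
$$

The sign in $Y$ is fixed by the helicity conventions and is common to $\rho$ and $D^*$. We need only $|Y|\le T$. Rotating from $\mathbf n$ to the $z$ axis with the spin-one $d$ functions and summing over spins gives

$$
\begin{aligned}
\frac{d^2{\cal B}}{dt\,d\cos\theta}=K\Big\{&\sum_j|h_tw_j-\alpha_1h_0e_j\cos\theta|^2+\frac{|\alpha_1|^2}{2}h_0^2T\sin^2\theta\\
&+\frac{|\alpha_1|^2}{4}(h_+^2+h_-^2)\big[2E\sin^2\theta+T(1+\cos^2\theta)\big]\\
&+\frac{|\alpha_1|^2}{2}(h_-^2-h_+^2)Y\cos\theta\Big\}.
\end{aligned}\tag{9}
$$

Here $K=\tau_BG_F^2(\beta\lambda)^{1/2}/[2t(8\pi m_B)^3]$ and $\beta=(1-M_+^2/t)(1-M_-^2/t)$. The first line is the contribution of zero meson helicity. In the approximations of Ref. [8], Eq. (9) reproduces the coefficient of $\cos\theta$ given there for the pion.

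The data are averaged over $\bar B^0$ and $B^0$. We denote this average by $\langle\cdots\rangle$ and set $\omega_{11}=\langle|\alpha_1|^2\rangle$, $\omega_{16}=\langle\alpha_1^*\alpha_6\rangle$ and $\omega_c=|\alpha_c|^2$. The spectrum is $d{\cal B}/dt=I^0+I^1$, with the spin-one part $I^1=I^E+I^T$ and

$$
I^0=2Kh_t^2\sum_j\langle|w_j|^2\rangle,\qquad(I^E,I^T)=\tfrac23K\omega_{11}h^2\,(E,T).\tag{10}
$$

The forward-minus-backward spectrum is $\Delta=\Delta^L+\Delta^T$. Its parts from longitudinal and transverse mesons are

$$
\Delta^L=-2n\,{\rm Re}\sum_je_j^*\langle\alpha_1^*w_j\rangle,\qquad\Delta^T=\omega_{11}\,p\,Y,\tag{11}
$$

where $n=Kh_th_0$ and $p=K(h_-^2-h_+^2)/2$. For $D^{(*)}$, $\omega_c$ replaces $\omega_{11}$. A subscript $*$ will denote the $D^*$ mode.

**Sum rule.** Put $U={\rm Re}(\omega_{16}\sum_je_j^*s_j)$ and $Z={\rm Re}\sum_je_j^*\ell_j$. Equation (11) gives

$$
\begin{aligned}
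\Delta_\pi&=-2n_\pi(U+\omega_{11}Z),&\Delta_\rho&=2n_\rho(U-\omega_{11}Z)+\omega_{11}p_\rho Y,\\
\Delta_D&=-2n_D\,\omega_cZ,&\Delta_*&=\omega_c(p_*Y-2n_*Z).
\end{aligned}\tag{12}
$$

Four observables thus depend on three hadronic quantities. Eliminating these, we find at every $t$

$$
\boxed{\Delta_\rho=-\kappa\,\Delta_\pi+\kappa_D\,\Delta_D+\kappa_*\,\Delta_*}\tag{13}
$$

with

$$
\kappa=\frac{n_\rho}{n_\pi},\qquad\kappa_D=\frac{\omega_{11}}{\omega_c}\,\frac{2n_\rho-n_*p_\rho/p_*}{n_D},\qquad\kappa_*=\frac{\omega_{11}}{\omega_c}\,\frac{p_\rho}{p_*}.
$$

The derivation does not use Eq. (6). Even when Eq. (6) is imposed, $U$, $Z$ and $Y$ are independent, because $\mu_V\ne\mu_A$. Equation (13) is therefore the only linear relation among the four differences that holds for all form factors.

**Allowed region.** From here on we impose Eq. (7), so that $w_j=c_js_j$ with $c_j=\eta\alpha_6+\alpha_1\mu_j$. Define

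$$
\xi=\max_j\frac{|\langle\alpha_1^*c_j\rangle|}{\sqrt{\omega_{11}\langle|c_j|^2\rangle}}\le1,\qquad A_\ell=\frac34\,\frac{h_-^2-h_+^2}{h^2}.
$$

The function $A_\ell$ is the magnitude of the lepton asymmetry in the corresponding semileptonic decay. The Cauchy–Schwarz inequality and $|Y|\le T$, applied to Eqs. (10) and (11), give for each mode

$$
|\Delta^L|\le\xi\,\frac{h_0}{h}\sqrt{3I^0I^E},\qquad|\Delta^T|\le A_\ell\,I^T.\tag{14}
$$

Equation (10) also shows that the spin-one spectra of different modes have known ratios:

$$
I^{E,T}_\pi=r_*I^{E,T}_*,\qquad r_*=\frac{\omega_{11}}{\omega_c}\frac{(\lambda^{1/2}h^2)_\pi}{(\lambda^{1/2}h^2)_*}.\tag{15}
$$

At fixed $t$, and for given $I^0_\pi>0$ and $I^1_*>0$, the possible values of $(\Delta_\pi,\Delta_*^T)$ are exactly those satisfying

$$
\boxed{\frac{\Delta_\pi^2}{3\xi_\pi^2\,r_*\,I_\pi^0\,I_*^1}+\frac{|\Delta_*^T|}{A_\ell^*\,I_*^1}\le1.}\tag{16}
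$$

For necessity, set $f=E/(E+T)$. By Eqs. (14) and (15), the first term is at most $f$ and the second at most $1-f$.

For sufficiency, take a point in the region and choose $f$ equal to the first term. Keep $s_j$ and $e_j$ nonzero only for the $j$ that defines $\xi_\pi$, with moduli fixed by $I^0_\pi$ and $fI^1_*$. Choose their relative phase so that $e_j^*s_j\langle\alpha_1^*c_j\rangle$ is real and of the required sign. This reproduces $\Delta_\pi$. Varying $L_\pm$ at fixed $T$ moves $Y$ over $[-T,T]$ and reproduces $\Delta_*^T$. The construction is pointwise in $t$ and imposes no dispersive constraint.

**Relation between $\rho$ and $\pi$.** Equation (12) gives $\Delta_\rho+\kappa\Delta_\pi=-4\kappa n_\pi\omega_{11}Z+\Delta_\rho^T$. By Eq. (7), $|Z|\le\sum_j|\mu_j||e_j||s_j|$. A second use of Cauchy–Schwarz yields

$$
\boxed{|\Delta_\rho+\kappa\Delta_\pi|\le\kappa\,\delta\sqrt{3I_\pi^0I_\pi^E}+y\,I_\pi^T,}\tag{17}
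$$

where

$$
\delta=\max_j\frac{2|\mu_j|\sqrt{\omega_{11}}}{\sqrt{\langle|c_j^\pi|^2\rangle}},\qquad y=r_1A_\ell^\rho,\qquad r_1=\frac{(\lambda^{1/2}h^2)_\rho}{(\lambda^{1/2}h^2)_\pi}.
$$

The $\rho$ rate is constrained as well. From Eq. (10),

$$
\frac{d{\cal B}(\rho)}{dt}=r_0\,\sigma\,I^0_\pi+r_1I^1_\pi,\qquad r_0=\frac{(\lambda^{1/2}h_t^2)_\rho}{(\lambda^{1/2}h_t^2)_\pi},\tag{18}
$$

where $\sigma$ lies between the two values of $\langle|c_j^\rho|^2\rangle/\langle|c_j^\pi|^2\rangle$. In the same way,

$$
I^0_*\le\zeta I^0_\pi,\qquad\zeta=\frac{(\lambda^{1/2}h_t^2)_*}{(\lambda^{1/2}h_t^2)_\pi}\max_j\frac{\omega_c\,\mu_j^2}{\langle|c_j^\pi|^2\rangle}.\tag{19}
$$

There is a simple limiting case. For $m_s=m_u=0$ we have $w_j^\rho=-w_j^\pi$. At leading order in the large-recoil limit, $h_0=h_t$ for both mesons [14]. The first line of Eq. (9) for the $\rho$ is then proportional to that for the pion with $\cos\theta\to-\cos\theta$. Thus, at every $t$ in this limit,

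$$
{\cal A}_{FB}(\rho_L)=-{\cal A}_{FB}(\pi),\tag{20}
$$

where $\rho_L$ is the longitudinally polarized $\rho$.

## III. NUMERICAL ANALYSIS

For a direct comparison we use the short-distance and mesonic inputs of Refs. [7,8]. All numbers come from substitution in the formulas above, and nothing is fitted.

For $N_c=3$, in units of $10^{-4}$, $\alpha_1=-15.2-11.4i$ and $\alpha_6=49.6+6.9i$ [8]. With $a_1=1.046$ [13] and the CKM parameters of Ref. [8], the tree part of $\alpha_1$ is $3.15-7.96i$ and $\alpha_c=96.0$. Conjugating the tree part for $B^0$ gives

$$
(\omega_{11},\ \omega_{16},\ |\alpha_6|^2,\ \omega_c)=(306,\ -778+66i,\ 2508,\ 9220)\times10^{-8}.
$$

We take $m_b=4.18$ GeV and $m_s+m_u=0.080$ GeV at the scale $m_b$, so that $|\mu_j|\le0.080$. It follows that $0.89\le\xi_\pi\le0.90$ and $\delta\le0.058$.

The mesonic form factors [12] have the form $F(0)/(1-\sigma_1z+\sigma_2z^2)$ with $z=t/M_{\rm pole}^2$. For $f_+$, $V$ and $A_0$ there is a further factor $1/(1-z)$. The parameters are in Table I and the resulting functions in Table II.

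**Table I.** Values of $(F(0),\sigma_1,\sigma_2)$. The pole mass is 6.4 GeV for $D^{(*)}$, 5.27 GeV for $V$ and $A_0$ of the $\rho$, and 5.32 GeV otherwise.

| | $\pi$ or $\rho$ | $D$ or $D^*$ |
|---|---|---|
| $f_+$ | 0.29, 0.48, 0 | 0.67, 0.57, 0 |
| $f_0$ | 0.29, 0.76, 0.28 | 0.67, 0.78, 0 |
| $V$ | 0.31, 0.59, 0 | 0.76, 0.57, 0 |
| $A_0$ | 0.30, 0.54, 0 | 0.69, 0.58, 0 |
| $A_1$ | 0.26, 0.73, 0.10 | 0.66, 0.78, 0 |
| $A_2$ | 0.24, 1.40, 0.50 | 0.62, 1.40, 0.41 |

**Table II.** Functions at the edges and middle of the window. The first four rows list $\lambda^{1/2}$; $h_t,h_0$; and, for vectors, $h_+,h_-$, all in GeV$^2$.

| $t$ (GeV$^2$) | 4.22 | 6.00 | 7.84 |
|---|---|---|---|
| $\pi$ | 23.63; 9.05, 8.68 | 21.85; 9.49, 8.95 | 20.00; 9.96, 9.25 |
| $\rho$ | 22.84; 8.80, 9.59; 0.51, 6.73 | 20.94; 9.07, 9.99; 0.70, 8.38 | 18.95; 9.34, 10.40; 0.93, 10.01 |
| $D$ | 18.64; 17.76, 14.79 | 15.94; 18.44, 13.65 | 12.80; 19.20, 11.91 |
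| $D^*$ | 17.80; 14.56, 17.74; 6.23, 15.26 | 14.87; 13.14, 18.28; 8.45, 18.16 | 11.37; 10.91, 18.85; 11.23, 20.44 |
| $\kappa$ | 1.040 | 1.022 | 0.999 |
| $\kappa_D,\ \kappa_*$ | 0.017, 0.010 | 0.020, 0.013 | 0.027, 0.019 |
| $10^3r_*$ | 5.66 | 5.31 | 5.56 |
| $A_\ell^*$ | 0.248 | 0.264 | 0.243 |
| $r_0\sigma$ | 0.83–1.01 | 0.82–0.94 | 0.79–0.88 |
| $r_1,\ y$ | 1.77, 0.43 | 2.04, 0.63 | 2.32, 0.83 |
| $\zeta$ | 0.047 | 0.015 | 0.005 |

Among the coefficients, only $r_*$ and $A_\ell^*$ have interior extrema, both near $t=6$ GeV$^2$. In the window, $0.0053\le r_*\le0.0057$. Over the whole $D^*$ range, $A_\ell^*\le0.264$, $\zeta\le0.048$ and $(h_0/h)_*^2\le0.54$. We replace each coefficient by its extreme value, so no assumption about the mass spectra is needed. The limits below use the central branching fractions of Eq. (1).

**Limits for $\pi$ and $D^*$.** Let $x_E$ and $x_T$ be the fractions of ${\cal B}(\pi)$ in the window that come from $I^E$ and $I^T$. Let $\bar f$ be the fraction of ${\cal B}(D^*)$ that comes from $I^E$. Equation (15) gives

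$$
x_E+x_T\le\frac{0.0057\times33.6}{2.34}\le0.082,\qquad x_E\le0.082\,\bar f.\tag{21}
$$

We integrate Eq. (14), using Cauchy–Schwarz in $t$. For the $D^*$, Eq. (19) bounds the spin-zero rate by $0.048\times3.23\times10^{-6}$. The result is

$$
\begin{aligned}
|{\cal A}_{FB}(\pi)|&\le0.90\sqrt{3x_E(1-x_E)}\le0.43,\\
|{\cal A}_{FB}(D^*)|&\le0.264\,(1-\bar f)+0.087\sqrt{\bar f}\le0.272.
\end{aligned}\tag{22}
$$

The first limit is nearly attained. Use the construction below Eq. (16) with $T=0$ and $I^E_\pi=0.075\,d{\cal B}(\pi)/dt$ throughout the window. This reproduces any given pion spectrum and gives $|{\cal A}_{FB}(\pi)|>0.40$ with either sign. It uses at most $(0.075/0.0053+0.048)\times2.34\times10^{-6}=33.2\times10^{-6}$ of the $D^*$ rate.

The two limits cannot be approached together. The value ${\cal A}_{FB}(\pi)=-0.41$ requires $x_E\ge0.0748$ and hence $\bar f\ge0.91$. Equation (22) then gives $|{\cal A}_{FB}(D^*)|\le0.11$, which is 2.6 standard deviations below the measurement.

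**Limit from flavor $SU(3)$.** In the symmetry limit $M_-=0$ and the second-class form factor $g_2$ vanishes [15], so $e_A=0$. In addition, $|G_E|=\sqrt{3/2}\,|G_E^p|$ [5]. We set $e_A=0$ and allow $|G_E|\le k\sqrt{3/2}\,|G_E^p|$, where $k=1$ is the symmetric value. With $\tau_B=1.519$ ps and $v=\sqrt{1-M_+^2/t}$, Eqs. (8) and (10) give

$$
I^E_\pi\le2.06\times10^{-6}\,|G_E|^2\,\frac vt.
$$

The BESIII central values of $|G_E^p|$ [16] lie below 0.30, 0.19 and 0.08 in the intervals of $\sqrt t$ with edges 2.054, 2.20, 2.31 and 2.80 GeV. The primitive of $v/t$ is $2({\rm artanh}\,v-v)$, whose increments over these intervals are 0.0332, 0.0401 and 0.2243. Therefore $x_E\le0.0078\,k^2$ and

$$
|{\cal A}_{FB}(\pi)|\le0.14\,k\tag{23}
$$

for any $f_S$, $g_P$, $g_A$ and $h_A$ consistent with these conditions.

**The $\rho$ asymmetry.** Write $\kappa=1.02+(\kappa-1.02)$ with $|\kappa-1.02|\le0.022$, and bound the second piece by Eq. (14). Integrating Eqs. (17) and (18) over the window gives

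$$
\begin{aligned}
\Big|\frac{\int\Delta_\rho\,dt}{{\cal B}(\pi)}+1.02\,{\cal A}_{FB}(\pi)\Big|&\le0.14\sqrt{x_E}+0.83\,(0.082-x_E),\\
0.79+0.97\,x_E\le\frac{{\cal B}(\rho)}{{\cal B}(\pi)}&\le1.12.
\end{aligned}\tag{24}
$$

The right side of the first line decreases for $x_E>0.0072$. We may therefore evaluate both lines at the smallest $x_E$ allowed by Eq. (22). Their ratio gives the intervals in Table III.

**Table III.** Allowed range of ${\cal A}_{FB}(\rho)$ in the window, for arbitrary baryonic form factors obeying Eq. (6).

| ${\cal A}_{FB}(\pi)$ | smallest $x_E$ | ${\cal A}_{FB}(\rho)$ |
|---|---|---|
| $-41\%$ (Belle) | 0.0748 | $+33\%$ to $+54\%$ |
| $-30\%$ (Belle, shifted by $1\sigma$) | 0.0385 | $+21\%$ to $+45\%$ |
| $-14.6\%$ (Ref. [8]) | 0.0088 | $+6\%$ to $+28\%$ |

The errors on the branching fractions move the pion limit in Eq. (22) by about $\pm0.05$. Varying $N_c$ from 2 to $\infty$ changes $\omega_{11}/\omega_c$ from 0.031 to 0.037, which shifts that limit by less than 0.04. The mesonic form factors of Ref. [12] come without errors, and the pion limits scale approximately with $f_+^{B\to\pi}$. The leading term in ${\cal A}_{FB}(\rho)/{\cal A}_{FB}(\pi)$ depends only on the ratios $h_0/h_t$, which equal one at large recoil.

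## IV. DISCUSSIONS AND CONCLUSIONS

The value $-14.6\%$ in Eq. (2) is not a limit of factorization, since $-40\%$ is compatible with the $\pi$ and $D^*$ rates. It does, however, coincide with the ceiling set by $SU(3)$ and the $e^+e^-$ data. Belle's central value requires either $|G_E|$ about three times its symmetric value or a sizeable $e_A$, which is the $^1P_1$ wave. In both cases the $\cos^2\theta$ term would dominate $\bar B^0\to\Lambda\bar pD^+$ in the window, which can be tested directly.

Reference [8] attributes its small ${\cal A}_{FB}(\rho)$ to $A_1\simeq A_2$. That cancellation is offset by the factor $1/2m_\rho$ in Eq. (4), and Table II shows $h_0^\rho>h_0^\pi$. The asymmetry in Ref. [8] is small mainly because its denominator is large, ${\cal B}(\rho)\simeq2.9\,{\cal B}(\pi)$. Equation (24) excludes such a ratio in the window once the Ward identities hold. The fitted form factors do violate them, as was intended in Refs. [7,17]. At $t=6$ GeV$^2$, the two sides of the axial identity in Eq. (6) have magnitudes 0.47 GeV and 0.024 GeV.

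Imposing Eq. (6) also exposes two tensions with the measured rates.

1. Isospin and ${\cal B}(B^-\to\Lambda\bar p\rho^0)=(4.8\pm0.9)\times10^{-6}$ [18] imply ${\cal B}(\rho)=(8.9\pm1.7)\times10^{-6}$ over the full range. If the $\rho$ and $\pi$ spectra have similar shapes, their ratio is $2.8\pm0.6$, against the limit 1.12.
2. In the window, $I^1_*/I^1_D\ge2.5$, as expected from the ratio of about three found in Ref. [19]. The analogue of Eq. (19) bounds the spin-zero $D$ rate by $0.2\times10^{-6}$. If the $D$ events lie in the window, the measured $D^*$ rate is about two standard deviations too low.

If these tensions persist, no choice of baryonic form factors consistent with QCD can remove them. They would point to the mesonic inputs or to nonfactorizable contributions, and Table III would then serve as a test of Eq. (3).

The sum rule holds with or without Eq. (6), and it also favors a positive $\rho$ asymmetry. As an estimate only, we insert Eq. (1) in Eq. (13) with the coefficients at $t=6$ GeV$^2$, assuming that the $D^{(*)}$ differences arise in the window. This gives $\int\Delta_\rho\,dt\simeq(1.2\pm0.3)\times10^{-6}$. Even when divided by the full rate $8.9\times10^{-6}$, it corresponds to an asymmetry of about $+13\%$.

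In summary, we have obtained the consequences of factorization for ${\cal A}_{FB}(B\to\Lambda\bar pM)$ without a model of the baryonic form factors. The four modes obey one exact sum rule, and the $\pi$ and transverse $D^*$ asymmetries fill the region of Eq. (16). With present central rates, $|{\cal A}_{FB}(\pi)|\le43\%$ in general, $|{\cal A}_{FB}(\pi)|\le14\%$ with $SU(3)$, and $|{\cal A}_{FB}(D^*)|\le27.2\%$. The $\rho$ asymmetry is approximately opposite to the $\pi$ asymmetry. Measurements in common bins of $m_{\Lambda\bar p}$ at Belle II and LHCb can test each of these statements.
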